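\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BigO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\numberwithin{equation}{section}

\title[Solution operators through one Gaussian kernel]{Solution operators for quadratic evolution equations through one Gaussian kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Aleman and Viola which defines $\exp(-tQ)$, for a supersymmetric quadratic operator $Q$ and any complex $t$, and decides when it is bounded or compact. Dividing by the ground state and convolving with a Gaussian turns $Q$ into a linear vector field, and the criteria follow from Plancherel's theorem and the $L^2$ norm of a Gaussian. No symplectic reduction, Egorov theorem, or structure theory of Fock spaces is needed. The same kernel gives brief proofs of their three companion theorems on regularization, short times, and return to equilibrium.
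\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Consider the Cauchy problem
\[
	\partial_t u + Qu = 0, \qquad u|_{t=0} \in L^2(\R^n),
\]
where $Q$ is quadratic in $x$ and $D_x = -i\partial_x$. For the harmonic oscillator
\[
	Q_0 = \tfrac12(-\Delta + |x|^2 - n),
\]
the solution can be read from the Hermite expansion of the initial datum. Once $Q$ is allowed complex coefficients, its eigenfunctions need not be orthogonal, and its eigenvalues no longer tell us whether the solution stays in $L^2$.

Sj\"ostrand \cite{Sj74} found the spectrum of $Q$ in the elliptic case. For symbols with nonnegative real part, H\"ormander \cite{Ho95} described the semigroup, and Hitrik and Pravda-Starov \cite{HP09} studied its smoothing and decay. Aleman and Viola \cite{AV} dispensed with the sign condition for the supersymmetric operators
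\[
	Q = B(D_x - A_-x)\cdot(D_x - A_+x), \qquad A_\pm^\top = A_\pm, \quad \pm\Im A_\pm > 0.
\]
Here $B$ is any complex $n \times n$ matrix and the dot product is bilinear. Our purpose is to give a simpler proof of their main theorem, \cite[Thm.~1.1]{AV}.

It is convenient to set
\[
	a = -iA_+, \qquad b = iA_-, \qquad K = a+b, \qquad M = BK.
\]
The matrices $a$, $b$, $K$ are symmetric with positive definite real parts, and so are invertible. The operator and its symbol become
\begin{equation}\label{eq.Q}
	Q = B(bx - \partial_x)\cdot(ax + \partial_x), \qquad q(x,\xi) = B(bx - i\xi)\cdot(ax + i\xi).
\end{equation}
Let $u_0(x) = e^{-ax\cdot x/2}$ be the ground state, let $\cV_m$ consist of the products of $u_0$ with polynomials of degree at most $m$, and let $\cV = \bigcup_m \cV_m$. Since
\begin{equation}\label{eq.lower}
	(ax + \partial_x)(pu_0) = (\partial_x p)u_0,
\end{equation}
the operator $Q$ preserves each $\cV_m$. Thus $e^{-tQ}$ is defined on $\cV$, for all $t \in \C$, as a matrix exponential.

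Everything below comes from the kernel
\begin{equation}\label{eq.kernel}
	g_z(x) = \frac{e^{-K(z-x)\cdot(z-x)/2}}{u_0(x)} = \exp\left(-\tfrac12 bx\cdot x + Kz\cdot x - \tfrac12 Kz\cdot z\right),
\end{equation}
where $x \in \R^n$ and $z \in \C^n$. It defines a transform and a weight,
\[
	\cT u(z) = \int_{\R^n} g_z(x)u(x)\,dx, \qquad \Phi(z) = \max_{x\in\R^n}\log|g_z(x)|.
\]
The function $\cT u$ is entire for $u \in L^2(\R^n)$, and $\Phi$ is the real quadratic form
\begin{equation}\label{eq.Phi}
	\Phi(z) = \tfrac12 (\Re b)^{-1}\Re(Kz)\cdot\Re(Kz) - \tfrac12\Re(Kz\cdot z).
\end{equation}
For continuous $\phi:\C^n\to\R$, we write $H_\phi$ for the Hilbert space of entire functions with
\[
	\|f\|_\phi^2 = \int_{\C^n}|f(z)|^2e^{-2\phi(z)}\,dL(z) < \infty,
\]
where $dL$ is Lebesgue measure. Finally, $\lambda_1,\dots,\lambda_n$ are the eigenvalues of $M$, repeated according to multiplicity.

\begin{theorem}[Aleman--Viola]\label{thm.main}
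The form $\Phi$ is strictly convex. The space $\cV$ is dense in $L^2(\R^n)$ and has an algebraic basis of generalized eigenfunctions $u_\alpha \in \cV_{|\alpha|}$ of $Q$, indexed by $\alpha\in\N^n$, with eigenvalues $\sum_j\alpha_j\lambda_j$. For each $t\in\C$ the following hold.
\begin{enumerate}[(i)]
\item The operator $e^{-tQ}$ on $\cV$ is closable. Its closure $\exp(-tQ)$ is given by
\begin{equation}\label{eq.solution}
	\cT(\exp(-tQ)u)(z) = \cT u(e^{-tM}z),
\end{equation}
and its domain consists of all $u \in L^2(\R^n)$ for which the right side is in $H_\Phi$.
\item $\exp(-tQ)$ is bounded exactly when $\Phi(e^{tM}z) - \Phi(z)$ is convex.
\item $\exp(-tQ)$ is compact exactly when $\Phi(e^{tM}z) - \Phi(z)$ is strictly convex.
\end{enumerate}
\end{theorem}

Part (i) is the strong form of the assertion about cores, proved in \cite[Thm.~2.12]{AV}: the minimal and maximal realizations of the solution operator agree.

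We also recover the other three theorems of the introduction of \cite{AV}. The first says that compactness brings regularity and decay with it.

\begin{theorem}\label{thm.oscillator}
If $\exp(-tQ)$ is compact, then $\exp(\delta Q_0)\exp(-tQ) \in \mathcal{L}(L^2(\R^n))$ for some $\delta>0$.
\end{theorem}

The second concerns short times, where the symbol is decisive. For a quadratic form $p(x,\xi)$, we regard the Hamilton field $H_p = (\partial_\xi p, -\partial_x p)$ as a linear map.

\begin{theorem}\label{thm.short}
Boundedness of $\exp(-tQ)$ for every $t\geq0$ is equivalent to $\Re q\geq0$ on $\R^{2n}$. Compactness for every $t>0$ is equivalent to $\Re q\geq 0$ together with
\begin{equation}\label{eq.bracket}
	\sum_{j=0}^{k}\Re q(H_{\Im q}^jX) > 0, \qquad X\in\R^{2n}\setminus\{0\},
\end{equation}
for some $k\leq 2n-1$. In that case, if $k_0$ is the least such $k$, then as $t \to 0^+$
\[
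	\delta^*(t) := \sup\{\delta\in\R : \exp(\delta Q_0)\exp(-tQ)\in\mathcal{L}(L^2(\R^n))\} \asymp t^{2k_0+1}.
\]
\end{theorem}

Here $\asymp$ means that each side is at most a constant times the other. The third theorem concerns long times, where the eigenvalues take over. Let $\Pi_m$ be the bounded projection onto $\cV_m$ which annihilates the $u_\alpha$ with $|\alpha|>m$; it is constructed in Section~\ref{subsec.return}.

\begin{theorem}\label{thm.return}
Assume $\rho = \min_j\Re\lambda_j>0$, and let $J$ be the largest size of a Jordan block of $M$ whose eigenvalue has real part $\rho$. There is a $T>0$ such that, for $t\geq T$, the operator $\exp(-tQ)$ is compact and, for each fixed $m\in\N$,
\[
	\|\exp(-tQ)(1-\Pi_m)\| \asymp \|e^{-tM}\|^{m+1} \asymp (t^{J-1}e^{-\rho t})^{m+1}.
\]
\end{theorem}

We close the introduction with two examples and a comparison with earlier arguments. Section~\ref{sec.Fock} contains the whole proof of Theorem~\ref{thm.main}. Theorem~\ref{thm.oscillator} is proved in Section~\ref{sec.oscillator}, and Theorems~\ref{thm.short} and~\ref{thm.return} in Section~\ref{sec.times}.

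\subsection{Examples}

\subsubsection{The rotated harmonic oscillator}
For $|\theta|<\pi/2$, the operator
\[
	Q_\theta = \tfrac12(-\partial_x^2 + e^{2i\theta}x^2 - e^{i\theta})
\]
has $a=b=e^{i\theta}$ and $B=1/2$. Hence $M = e^{i\theta}$, and \eqref{eq.Phi} gives
\[
	\Phi(z) = \frac{|z|^2 - (\sin\theta)\Im(e^{i\theta}z^2)}{\cos\theta}.
\]
With $w = \exp(-2te^{i\theta})$, we find that $\exp(-tQ_\theta)$ is bounded exactly when
\[
	|w| + |\sin\theta|\,|1-w| \leq 1,
\]
and compact exactly when the inequality is strict; compare \cite[Sec.~1.2.1]{AV} and \cite{Vi16}.

\subsubsection{Operators of Fokker--Planck type}
When $a=b=1$, as for the quadratic Fokker--Planck model, we have $M=2B$ and $\Phi(z)=|z|^2$. The two criteria reduce to $\|e^{-tM}\|\leq1$ and $\|e^{-tM}\|<1$. A short proof for this special case was given in \cite{AVsvd}, using the classical Bargmann transform and the singular value decomposition of $e^{-tM}$.

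\subsection{Earlier arguments}

The proof in \cite{AV} reaches the normal form $Mz\cdot\partial_z$ through symplectic geometry. Two invariant Lagrangian planes are straightened by a real and then a complex canonical transformation, these are quantized by a metaplectic operator and an FBI transform, and the exact Egorov theorem is applied. The construction, the strict convexity of the weight, and the completeness of the eigenfunctions are drawn from \cite{Sj74, HSV, Vi13}. The weight is then split into Hermitian and pluriharmonic parts in order to compute a reproducing kernel and to build an auxiliary harmonic oscillator, which yields compactness.

Among later works, \cite{Vi16, Vi17} build on this theorem to compute norms, and \cite{Ma26} again obtains the normal form from canonical transformations. Johnson \cite{Jo24} extends the Fock-space criteria to general composition operators, using Bergman projections, Schur's lemma, and a known compact embedding theorem.

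The transform $\cT$ is itself an FBI--Bargmann transform. The gain comes from writing it as in \eqref{eq.kernel}, directly in terms of the coefficients of $Q$. The normal form is then an integration by parts, and strict convexity follows by putting $x=\Re z$. The Gaussians $g_z \in L^2(\R^n)$ take the place of the reproducing kernel, and compactness follows from one Gaussian integral. When $a$ and $b$ are real, this is the familiar representation of an Ornstein--Uhlenbeck semigroup as a second quantization; see \cite{CG96}.

We keep three ideas from \cite{AV}: solving the normal form by a change of variables, testing the adjoint on point evaluations (see also \cite{CMS03}), and obtaining the core by analytic continuation in a dilation parameter. Other borrowed ideas are credited where they are used. No result from the works cited is needed in the proofs.

\section{The solution operator on a Fock space}\label{sec.Fock}

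We first check that $\cT$ is a multiple of an isometry and that it turns $Q$ into a vector field. One approximation lemma then gives the range of $\cT$, the completeness of the eigenfunctions, and the core. We finish with boundedness and compactness. Norms and inner products of functions without a subscript are those of $L^2(\R^n)$.

\subsection{The transform and the evolution equation}

As $\Re b$ is invertible,
\[
	Z(y,\eta) = K^{-1}(by - i\eta)
\]
is a real-linear bijection from $\R^{2n}$ to $\C^n$. For $z=Z(y,\eta)$, completing the square in \eqref{eq.kernel} gives
\begin{equation}\label{eq.square}
	g_z(x) = \omega(z)\,e^{\Phi(z)}\,e^{-i\eta\cdot x}g_0(x-y), \qquad |\omega(z)|=1,
\end{equation}
where $g_0(x) = e^{-bx\cdot x/2}$. In particular, the maximum defining $\Phi(z)$ is attained at $x=y$.

\begin{lemma}\label{lem.isometry}
The form $\Phi$ is positive definite, and there is a $c>0$ such that
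\begin{equation}\label{eq.norms}
	\|g_z\| = \|g_0\|e^{\Phi(z)}, \qquad \|\cT u\|_\Phi = c\|u\|
\end{equation}
for all $z \in \C^n$ and $u\in L^2(\R^n)$.
\end{lemma}

\begin{proof}
Taking $x=\Re z$ in the first expression in \eqref{eq.kernel} shows that
\[
	2\Phi(z) \geq (\Re a)\Re z\cdot\Re z + (\Re K)\Im z\cdot\Im z.
\]
The norm of $g_z$ is read from \eqref{eq.square}. By the same formula, $e^{-\Phi(z)}|\cT u(z)|$ is the modulus of the Fourier transform of $g_0(\cdot-y)u$ at $\eta$. As for any windowed Fourier transform, Plancherel's theorem in $\eta$ gives
\[
	\iint |\cT u|^2e^{-2\Phi}\,d\eta\,dy = (2\pi)^n\iint|g_0(x-y)u(x)|^2\,dx\,dy = (2\pi)^n\|g_0\|^2\|u\|^2,
\]
and $dy\,d\eta$ is a constant multiple of $dL(z)$.
\end{proof}

\begin{lemma}\label{lem.normal.form}
The transform $\cT$ maps $\cV_m$ onto the polynomials of degree at most $m$. For $u\in\cV$ and $t\in\C$,
\begin{equation}\label{eq.normal.form}
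	\cT Qu = (Mz\cdot\partial_z)\cT u, \qquad \cT(e^{-tQ}u)(z) = \cT u(e^{-tM}z).
\end{equation}
Moreover, $\cV$ has a basis $\{u_\alpha\}$ as in Theorem~\ref{thm.main}, with $\cT u_\alpha$ homogeneous of degree $|\alpha|$.
\end{lemma}

\begin{proof}
From \eqref{eq.kernel},
\[
	(bx+\partial_x)g_z = Kz\,g_z, \qquad (ax-\partial_x)g_z = K(x-z)g_z = \partial_zg_z.
\]
Integrating by parts, we have on $\cV$
\[
	\cT(bx-\partial_x) = Kz\,\cT, \qquad \cT(ax+\partial_x) = \partial_z\cT.
\]
By the second identity and \eqref{eq.lower}, all derivatives of $\cT u$ of order $m+1$ vanish when $u \in \cV_m$. So $\cT$ maps $\cV_m$ into the polynomials of degree at most $m$. It maps onto them because it is injective and the dimensions agree.

The two identities and \eqref{eq.Q} give $\cT Q = P\cT$ with $P = Mz\cdot\partial_z$. Any entire solution of $\partial_tf+Pf=0$ is constant along the curves $t\mapsto(t,e^{tM}z)$, and this completes the proof of \eqref{eq.normal.form}.

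On linear forms $P$ acts as $M^\top$, so there are linear coordinates $w_1,\dots,w_n$ which are generalized eigenvectors of $P$ for $\lambda_1,\dots,\lambda_n$. By Leibniz's rule, a product of generalized eigenvectors of a derivation is a generalized eigenvector for the sum of the eigenvalues. We may therefore define $u_\alpha$ by $\cT u_\alpha = w^\alpha\,\cT u_0$, the factor $\cT u_0$ being a nonzero constant.
\end{proof}

\subsection{Approximation by polynomials}

\begin{lemma}\label{lem.density}
If $\phi$ is the minimum of two positive definite real quadratic forms on $\C^n$, then the polynomials are dense in $H_\phi$.
\end{lemma}

\begin{remark*}
The weight need not be convex, so Taylor's density theorem \cite{Ta71} does not apply. The dilations below come from \cite[Prop.~2.8]{AV}. Fatou's lemma replaces the strong continuity lemma used there.
\end{remark*}

\begin{proof}
Let $f\in H_\phi$ be orthogonal to the polynomials, and put $f_\zeta(z) = f(\zeta z)$. The mean value inequality on balls of radius one gives $|f(z)|\leq Ce^{\phi(z)+C|z|}$. The set
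\[
	\Omega = \{\zeta\in\C : \phi(\zeta z)<\phi(z) \text{ whenever } |z|=1\}
\]
is open and contains $[0,1)$. For $\zeta$ in a compact subset of $\Omega$, the integrand of
\[
	I(\zeta) = \int f_\zeta(z)\overline{f(z)}e^{-2\phi(z)}\,dL(z)
\]
is $\BigO(e^{-\varepsilon|z|^2})$ for some $\varepsilon>0$. Hence $I$ is holomorphic on $\Omega$ and can be differentiated under the integral sign. Each $\partial_\zeta^jf_\zeta|_{\zeta=0}$ is a polynomial, so $I$ vanishes to infinite order at $0$, and therefore on all of $[0,1)$.

Thus $f_r\perp f$ for $0<r<1$, while a change of variables gives $\|f_r\|_\phi\leq r^{-n}\|f\|_\phi$. By Fatou's lemma and the Pythagorean theorem,
\[
	4\|f\|_\phi^2 \leq \liminf_{r\to1^-}\|f+f_r\|_\phi^2 \leq 2\|f\|_\phi^2,
\]
so $f=0$.
\end{proof}

\begin{corollary}\label{cor.unitary}
The map $c^{-1}\cT:L^2(\R^n)\to H_\Phi$ is unitary, and $\cV$ is dense in $L^2(\R^n)$.
\end{corollary}

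\begin{proof}
This map is an isometry, and it takes $\cV$ onto the polynomials, which are dense by Lemma~\ref{lem.density} with $\phi=\Phi$.
\end{proof}

\subsection{The core, boundedness, and compactness}

Fix $t\in\C$, and write
\[
	F = e^{-tM}, \qquad \Psi_t(z) = \Phi(z)-\Phi(Fz).
\]
The quadratic form $\Phi(e^{tM}z)-\Phi(z)$ equals $\Psi_t(F^{-1}z)$. It is therefore convex exactly when $\Psi_t\geq0$, and strictly convex exactly when $\Psi_t$ is positive definite.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Only (i)--(iii) remain. Let $S$ be the operator which corresponds under $\cT$ to $f\mapsto f\circ F$, with domain $\{f \in H_\Phi : f\circ F\in H_\Phi\}$. By \eqref{eq.normal.form}, it extends $e^{-tQ}$. For any weight $\psi$, a change of variables gives
\begin{equation}\label{eq.change}
	\|f\circ F\|_\psi = |\det F|^{-1}\|f\|_{\psi\circ F^{-1}}.
\end{equation}
So the domain is $H_\phi$ with $\phi = \min(\Phi,\Phi\circ F^{-1})$, and the graph norm is equivalent to $\|\cdot\|_\phi$. Since $H_\phi$ is complete, $S$ is closed, and by Lemma~\ref{lem.density}, $\cV$ is a core. This proves (i).

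If $\Psi_t\geq0$, then $\Phi\circ F^{-1}\geq\Phi$, and $S$ is bounded by \eqref{eq.change}. Conversely, suppose that $S$ is bounded. Since $\cT u(z) = \langle u,\overline{g_z}\rangle$, formula \eqref{eq.solution} says that $S^*\overline{g_z} = \overline{g_{Fz}}$. By \eqref{eq.norms}, the unit vectors $v_z = \overline{g_z}/\|g_z\|$ satisfy
\begin{equation}\label{eq.test}
	\|S^*v_z\| = e^{-\Psi_t(z)}.
\end{equation}
The quadratic form $\Psi_t$ is then bounded below, hence nonnegative. This proves (ii).

For $u\in\cV$, the inner product $\langle u,v_z\rangle$ is a polynomial times $e^{-\Phi(z)}$. As $\cV$ is dense, $v_z\to0$ weakly when $|z|\to\infty$. If $S$ is compact, \eqref{eq.test} therefore tends to zero, and $\Psi_t$ is positive definite. Conversely, let $\Psi_t$ be positive definite, so that $S$ is bounded, and let $\{e_j\}$ be an orthonormal basis of $L^2(\R^n)$. By \eqref{eq.norms} and Parseval's identity,
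\[
	c^2\sum_j\|Se_j\|^2 = \int\sum_j|\langle e_j,\overline{g_{Fz}}\rangle|^2e^{-2\Phi(z)}\,dL(z) = \|g_0\|^2\int e^{-2\Psi_t(z)}\,dL(z)<\infty.
\]
Thus $S$ is Hilbert--Schmidt, which proves (iii).
\end{proof}

\section{Comparison with the harmonic oscillator}\label{sec.oscillator}

In \cite{AV}, Theorem~\ref{thm.oscillator} is proved for an oscillator adapted to $Q$ and then transferred to $Q_0$ by way of a third operator. We instead apply $\exp(-\delta Q_0)$ to the kernel $g_z$, which remains Gaussian, and repeat the proof of Theorem~\ref{thm.main}(ii). We keep the notation $F = e^{-tM}$.

\begin{proposition}\label{prop.oscillator}
There are $\delta_0>0$ and real quadratic forms $\Phi_\delta$, for $0\leq\delta\leq\delta_0$, with
\begin{equation}\label{eq.Phi.delta}
	\Phi(z)-\Phi_\delta(z)\asymp\delta|z|^2,
\end{equation}
such that, for every $t\in\C$,
\[
	\exp(\delta Q_0)\exp(-tQ)\in\mathcal{L}(L^2(\R^n)) \iff \Phi\circ F\leq\Phi_\delta.
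\]
\end{proposition}

\begin{remark*}
Letting the oscillator deform the weight is suggested in \cite[Rem.~3.9]{AV} and carried out with complex Fourier integral operators in \cite{HPV}. We need only the classical Riccati equation for Gaussian wave packets; see \cite{GS12} for complex Hamiltonians.
\end{remark*}

\begin{proof}
The function
\[
	g_z^\delta(x) = \gamma_\delta\exp\left(-\tfrac12b_\delta x\cdot x + K_\delta z\cdot x + h_\delta(z)\right)
\]
satisfies $\partial_\delta g_z^\delta + Q_0g_z^\delta=0$ provided that $b_\delta$ is symmetric and
\[
	\dot b_\delta = 1-b_\delta^2, \quad \dot K_\delta = -b_\delta K_\delta, \quad \dot h_\delta(z) = \tfrac12K_\delta z\cdot K_\delta z, \quad \dot\gamma_\delta = \tfrac12(n-\operatorname{Tr}b_\delta)\gamma_\delta.
\]
Solve these equations with $g_z^0=g_z$. On a short interval $[0,\delta_0]$, the matrix $b_\delta$ is symmetric with $\Re b_\delta>0$, the matrix $K_\delta$ is invertible, $h_\delta$ is a holomorphic quadratic form, and $\gamma_\delta\neq0$. There $g_z^\delta = \exp(-\delta Q_0)g_z$. Since $Q_0$ is real and self-adjoint,
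\[
	\cT_\delta u(z) := \cT(\exp(-\delta Q_0)u)(z) = \int g_z^\delta(x)u(x)\,dx.
\]

Set $\Phi_\delta(z) = \max_x\log|g_z^\delta(x)/\gamma_\delta|$. Let $\tilde g$ and $\tilde\Phi$ be the kernel and weight built from the pair $(a,b_\delta)$ in place of $(a,b)$. With $G = (a+b_\delta)^{-1}K_\delta$ and some holomorphic quadratic form $h$, we have
\[
	g_z^\delta = \gamma_\delta e^{h(z)}\tilde g_{Gz}, \qquad \Phi_\delta = \Re h+\tilde\Phi\circ G.
\]
Hence Lemma~\ref{lem.isometry} and Corollary~\ref{cor.unitary}, applied to $\tilde g$, show that $\|g_z^\delta\| = \|g_0^\delta\|e^{\Phi_\delta(z)}$ and that $\cT_\delta$ is an isomorphism from $L^2(\R^n)$ onto $H_{\Phi_\delta}$.

If $\Phi\circ F\leq\Phi_\delta$, then $Ru = \cT_\delta^{-1}((\cT u)\circ F)$ defines a bounded operator by \eqref{eq.change}, and $\exp(-tQ) = \exp(-\delta Q_0)R$ by \eqref{eq.solution}. Conversely, if this factorization holds with $R$ bounded, then $R^*\overline{g_z^\delta} = \overline{g_{Fz}}$. Taking norms shows that the quadratic form $\Phi\circ F-\Phi_\delta$ is bounded above, hence nonpositive.

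It remains to check \eqref{eq.Phi.delta}. The coefficients of $\Phi_\delta$ are smooth in $\delta$, as is the point where the maximum is attained. Since that point is critical, we may hold it fixed when differentiating. For $z = Z(y,\eta)$ this gives
\[
	\partial_\delta\Phi_\delta(z)|_{\delta=0} = \tfrac12\Re\left((Kz-by)\cdot(Kz-by) - y\cdot y\right) = -\tfrac12(|\eta|^2+|y|^2).
\]
So \eqref{eq.Phi.delta} holds after decreasing $\delta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.oscillator}]
If $\exp(-tQ)$ is compact, then $\Phi-\Phi\circ F$ is positive definite. By \eqref{eq.Phi.delta}, it dominates $\Phi-\Phi_\delta$ for small $\delta>0$.
\end{proof}

\section{Short-time regularization and return to equilibrium}\label{sec.times}

We now follow the form $\Psi_t$ for real $t$. For small $t$ we compute its derivative in terms of the symbol. For large $t$ it suffices to know that $e^{-tM}$ is small.

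\subsection{Short times}

Let $\Theta(z) = \frac{d}{dt}\Phi(e^{tM}z)|_{t=0}$, so that
\begin{equation}\label{eq.Gramian}
	\Psi_t(z) = \int_0^t\Theta(e^{-sM}z)\,ds.
\end{equation}
We extend $Z$ complex-linearly to $\C^{2n}$.

\begin{lemma}\label{lem.symbol}
For $X\in\R^{2n}$,
\[
	\Theta(Z(X)) = \Re q(X), \qquad Z(H_qX) = iMZ(X).
\]
\end{lemma}

\begin{proof}
Let $X=(y,\eta)$ and $z=Z(X)$, and put $\zeta = K(y-z) = ay+i\eta$. Since $Mz = B(by-i\eta)$, we have $q(X) = Mz\cdot\zeta$. Differentiating $\log|g_z(x)|$ in $z$, with $x$ held at the maximum point $y$, gives
\begin{equation}\label{eq.dPhi}
	d\Phi(z)w = \Re(w\cdot\zeta), \qquad w \in \C^n.
\end{equation}
The first identity is the case $w=Mz$. For the second, \eqref{eq.Q} gives
\[
	\partial_\xi q(X) = iMz - iB^\top\zeta, \qquad \partial_xq(X) = aMz + bB^\top\zeta,
\]
and so $KZ(H_qX) = b\,\partial_\xi q(X) + i\,\partial_xq(X) = iKMz$.
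\end{proof}

\begin{remark*}
This also shows that $\lambda_j\in q(\R^{2n})$, as stated in \cite{AV}. Normalize an eigenvector $z$ for $\lambda_j$ so that $\theta\mapsto\Phi(e^{i\theta}z)$ has its maximum at $\theta = 0$, with value $1/2$. Then \eqref{eq.dPhi} with $w=z$ and $w=iz$ gives $z\cdot\zeta=1$, whence $q(X)=\lambda_j$.
\end{remark*}

The integral \eqref{eq.Gramian} is a Gramian in the sense of control theory, where its behavior for small $t$ is classical \cite{Se88}. As in \cite[Prop.~3.2]{Sj10} and \cite[Thm.~4.8]{AV}, we estimate it using the equivalence of norms on polynomials of bounded degree.

\begin{proof}[Proof of Theorem~\ref{thm.short}]
By \eqref{eq.Gramian}, $\Psi_t\geq0$ for all $t\geq0$ if and only if $\Theta\geq0$, that is, $\Re q\geq0$. This is the first assertion. Assume from now on that $\Re q\geq0$, write $\Theta(z) = |Ez|^2$ with $E$ real-linear, and set
\[
	N_{-1} = \C^n, \qquad N_k = \bigcap_{j=0}^k\ker(EM^j).
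\]
If $\Re q(X)=0$, then $X$ is a critical point of $\Re q$, so $H_qX = iH_{\Im q}X$. Lemma~\ref{lem.symbol} then gives $Z(H_{\Im q}X) = MZ(X)$. By induction on $k$, it follows that $\Re q(H_{\Im q}^jX)=0$ for all $j\leq k$ if and only if $Z(X)\in N_k$. Hence \eqref{eq.bracket} says that $N_k=\{0\}$.

If $0 \neq z\in N_{2n-1}$, the Cayley--Hamilton theorem over $\R$ gives $Ee^{-sM}z=0$ for all real $s$. Then $\Psi_t(z)=0$, and $\exp(-tQ)$ is not compact for any $t>0$. Otherwise $k_0 \leq 2n-1$ is the least $k$ with $N_k=\{0\}$. For $0<t\leq1$, Taylor's formula gives
\[
	\left(\frac{\Psi_t(z)}{t}\right)^{1/2} = \bigg\|\sum_{j=0}^{k_0}\frac{(-ts)^j}{j!}EM^jz\bigg\|_{L^2((0,1),ds)} + \BigO(t^{k_0+1}|z|).
\]
The norm on the right is comparable to $\sum_{j\leq k_0}t^j|EM^jz|$. This sum is at least $t^{k_0}|z|/C$ for every $z$, and at most $Ct^{k_0}|z|$ on the nonzero space $N_{k_0-1}$. Therefore
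\[
	\mu(t) := \min_{|z|=1}\Psi_t(z)\asymp t^{2k_0+1}, \qquad t\to0^+.
\]
As $\Psi_t$ is nondecreasing in $t$, the operator $\exp(-tQ)$ is compact for all $t>0$.

By Proposition~\ref{prop.oscillator}, a number $\delta\in[0,\delta_0]$ lies in the set defining $\delta^*(t)$ if $\delta\leq\mu(t)/C$, and does not if $\delta>C\mu(t)$. That set is a half-line because $Q_0\geq0$. Since $\mu(t)\to0$, we conclude that $\delta^*(t)\asymp\mu(t)$.
\end{proof}

\subsection{Long times}\label{subsec.return}

By \eqref{eq.norms} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq.pointwise}
	|\cT u(z)|\leq\|g_0\|e^{\Phi(z)}\|u\|.
\end{equation}
Cauchy's estimates then show that taking the Taylor polynomial of degree $m$ at the origin is a bounded projection on $H_\Phi$. By Lemma~\ref{lem.normal.form}, the corresponding projection on $L^2(\R^n)$ is $\Pi_m$. As in \cite[Lem.~4.1]{AV}, the upper bound in Theorem~\ref{thm.return} comes from a pointwise estimate of the remainder.

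\begin{proof}[Proof of Theorem~\ref{thm.return}]
The Jordan form of $M$ gives $\|F\|\asymp t^{J-1}e^{-\rho t}$ for $t\geq1$, where $F = e^{-tM}$. Choose $T\geq1$ so that $\Phi\circ F\leq\Phi/2$ for $t\geq T$. For these $t$, the operator $\exp(-tQ)$ is compact by Theorem~\ref{thm.main}.

The function $f = \cT(1-\Pi_m)u$ vanishes to order $m+1$ at the origin. Using \eqref{eq.pointwise}, together with the Schwarz lemma when $|z|\leq1$, we get
\[
	|f(z)|\leq C_m|z|^{m+1}e^{\Phi(z)}\|u\|.
\]
Consequently
\[
	\|f\circ F\|_\Phi^2\leq C_m^2\|F\|^{2m+2}\|u\|^2\int|z|^{2m+2}e^{-\Phi(z)}\,dL(z),
\]
which is the upper bound.

For the lower bound, let $p_w(z) = (w\cdot z)^{m+1}$ for $w\in\C^n$. Then $\Pi_m\cT^{-1}p_w=0$ and $p_w\circ F = p_{F^\top w}$, while $\|p_w\|_\Phi\asymp|w|^{m+1}$ by continuity and homogeneity. It remains to choose a unit vector $w$ with $|F^\top w| = \|F\|$.
\end{proof}

\end{document}
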